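\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\UST}{\mathsf{UST}}
\newcommand{\FUSF}{\mathsf{FUSF}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\disco}{\mathsf{disco}}
\newcommand{\fa}{\mathfrak{a}}

\title{The Free Uniform Spanning Forest is disconnected\\
in a tree times a finite graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pete and Tim\'ar showed that the Free Uniform Spanning Forest in the product of the $k$-regular tree and a finite transitive graph $H$ has infinitely many trees, provided that $k$ is large compared to the degree of $H$ and $|H|>k^{5/2}$. We give a short proof, based on a one-step recursive inequality for the probability that a loop-erased excursion reaches the leaves of a finite tree. It does not use transitivity, and it needs only $|H|\ge k$.

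A small addition to the argument covers every connected $H$ with at least three vertices. This answers two questions of Pete and Tim\'ar.
\end{abstract}

\section{Intro}

Exhaust an infinite, connected, locally finite graph by finite connected subgraphs, and choose a uniform spanning tree $\UST$ in each. These trees converge weakly, and the limit, which does not depend on the exhaustion, is the Free Uniform Spanning Forest $\FUSF$; see \cite{BLPS} and \cite[Chapter 10]{LP}. The limit can be disconnected, because the path between two given vertices may escape to infinity.

Our graphs will be the Cartesian products $\T^k\times H$, where $\T^k$ is the $k$-regular tree, $k\ge 3$, and $H$ is a finite connected simple graph. When $H$ is a single edge, the $\FUSF$ is connected \cite{Tang,ABIT}, and Tang conjectured the same for all transitive $H$. Pete and Tim\'ar \cite[Theorem 1.1]{PT} refuted this: for every $d$ there is a $k_d$ such that the $\FUSF$ has infinitely many components whenever $k\ge k_d$ and $H$ is $d$-regular, transitive, and has more than $k^{5/2}$ vertices. We give a short proof of the following statement, which contains their theorem.

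\begin{theorem}[Infinitely many trees]\label{t.main}
Let $k\ge 100(d+5)^2$, and let $H$ be a finite connected graph with all degrees at most $d$ and with at least $k$ vertices. Then the $\FUSF$ of $\T^k\times H$ has infinitely many components almost surely.
\end{theorem}

The size of $H$ turns out to matter very little. One more observation gives the next result, which to our knowledge is new.

\begin{theorem}[Three vertices suffice]\label{t.three}
For every $d$ there is a $k'_d$ such that, if $k\ge k'_d$ and $H$ is a finite connected graph with all degrees at most $d$ and with at least three vertices, then the $\FUSF$ of $\T^k\times H$ has infinitely many components almost surely.
\end{theorem}

In \cite{PT}, the least $k$ for which the $\FUSF$ of $\T^k\times H$ is disconnected is called $\disco(H)$. Theorem~\ref{t.three} and the result for a single edge show that $\disco(H)<\infty$ if and only if $|H|\ge 3$. So the shortest cycle with finite $\disco$ is the triangle, and only two connected graphs have infinite $\disco$. This settles the first part of Problem 6.4 of \cite{PT}, as well as Problem 6.5.

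Let us mention some related work. The case of a single edge is solved exactly in \cite{ABIT} by a recursion in the height of the tree; that recursion counts spanning trees and is specific to $|H|=2$. Gwynne and Sung \cite{GS} study the $\FUSF$ through a random walk reflected off of infinity, and our Lemma~\ref{l.mix} can be viewed as a finite-volume statement about where such a walk comes back. Bursics, Greb\'ik and Vidny\'anszky \cite{BGV} recently used the theory of cost to find Cayley graphs of free groups with a disconnected $\FUSF$; their generating sets are specially constructed, and the result does not cover our products.
\medskip

We end the introduction with the plan of the proof, and with what it owes to \cite{PT}. As in that paper, we show that a loop-erased random walk in a large finite piece of the graph reaches the boundary with probability bounded away from zero. We also borrow its key idea: the walks to and from the boundary should use different side branches, and the chance of this is governed by a divergent harmonic sum \cite[Proposition 2.1]{PT}.

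Pete and Tim\'ar impose their conditions along an entire ray from the root to the boundary. They then control the conditioned walk at every level, using heat kernel bounds, and compare pairs of rays by couplings in a second moment argument. We look at the top level only. Let $q_n$ be the probability that the loop-erasure of an excursion into a tree of height $n$ reaches the leaves. An excursion of height $n+1$ is made of excursions of height $n$, and counting those that are disjoint from the rest of the walk gives
\[
q_{n+1}\ge \tfrac65\, q_n-Cq_n^2
\]
for large $n$. As for a supercritical branching process, $q_n$ then cannot tend to $0$. Neither the value of $C$ nor the meaning of ``large'' matters, so no quantitative estimate for the walk on $H$ is needed.

Section~\ref{s.deep} proves this inequality, and Section~\ref{s.more} deduces Theorem~\ref{t.main}. Section~\ref{s.three} is needed only for Theorem~\ref{t.three}, and Section~\ref{s.open} has two open problems.

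\section{How deep is your love}\label{s.deep}

From now on, $H$ has $N\ge 2$ vertices, its degrees are at most $d$, and $D:=d+5$. Following \cite{PT}, we call the sets $\{v\}\times H$ {\it bags}. The loop-erasure of a finite path is obtained by erasing its cycles in the order in which they appear. Note that
\begin{equation}\label{e.concat}
\parbox{0.82\textwidth}{\it if a path is cut into consecutive pieces with pairwise disjoint vertex sets, then its loop-erasure is the concatenation of the loop-erasures of the pieces.}
\end{equation}

For $n\ge1$, let $A_n$ be the tree of height $n$ with root $o$ in which every vertex of depth less than $n$ has $k-1$ children. Join $o$ to an extra vertex $p$, and run simple random walk on $(A_n\cup\{p\})\times H$ from $(o,x)$ until it {\it exits}, that is, steps into $\{p\}\times H$. The trajectory before this step is a path in $A_n\times H$ from $(o,x)$ to some $(o,y)$, which we call an {\it $n$-excursion} from $x$ to $y$. It is {\it deep} if its loop-erasure contains a vertex of depth $n$. For an $n$-excursion started from $x$, let
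\[
Q_n(x,y):=\P(\text{it ends at }y),\qquad R_n(x,y):=\P(\text{it is deep and ends at }y),
\]
and let
\[
q_n:=\frac1N\sum_{x,y\in H}R_n(x,y)
\]
be the probability of being deep from a uniform starting point. A closed path is erased completely, so $R_n(x,x)=0$. Also, $q_n>0$, since the walk can go straight to depth $n$, take one step in $H$, come straight back, and exit.

\begin{proposition}[Deep excursions]\label{p.deep}
If $N\ge k\ge 100D^2$, then $\limsup_{n\to\infty} q_n>0$.
\end{proposition}

We will use that most excursions are long, and hence forget where they started.

\begin{lemma}\label{l.mix}
Fix $k\ge3$ and $H$. If $n$ is large enough, then $Q_n(x,y)\ge (1-2/k)/N$ for all $x,y\in H$.
\end{lemma}

\begin{proof}
Run the walk in continuous time, crossing each edge at rate $1$. The two coordinates are then independent, and the exit time $\tau_n$ depends only on the tree coordinate. Hence $Q_n(x,y)=\E\, h_{\tau_n}(x,y)$, where $h_t$ is the transition kernel of the $H$-coordinate. Since $H$ is connected and the rates are symmetric, $h_t(x,y)\to1/N$ as $t\to\infty$.

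By gambler's ruin, the tree coordinate reaches depth $n$ before $p$ with probability at least $1-1/(k-1)$. This takes at least $n$ jumps, made at rates at most $k$. Thus $\limsup_n\P(\tau_n\le t)\le 1/(k-1)$ for every $t$, and so
\[
\liminf_{n\to\infty} Q_n(x,y)\ge \Big(1-\frac1{k-1}\Big)\frac1N>\Big(1-\frac2k\Big)\frac1N. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.deep}]
Take $n$ as in Lemma~\ref{l.mix}, and consider an $(n+1)$-excursion from a uniform $x_0\in H$. Deleting the root of $A_{n+1}$ leaves $k-1$ copies of $A_n$, which we call {\it branches}. Whenever the walk is at a vertex $(o,x)$, it makes one of three kinds of {\it moves}: it exits, it steps within the root bag, or it {\it dives}. A dive consists of a step into a branch, an $n$-excursion there from $x$ to some $y$, and the step back to $(o,y)$. We say that the dive {\it lands} at $y$, and call it deep if its $n$-excursion is deep.

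All degrees are at most $k+d$. So, whatever the past, the move from $(o,x)$ is
\begin{itemize}
\item the exit, with probability at least $\frac{1}{k+d}$;
\item a dive into a given branch, landing at a given $y$, with probability at least $\frac{1-2/k}{(k+d)N}$;
\item a deep dive into a given branch, landing at a given $y$, with probability at least $\frac{R_n(x,y)}{k+d}$.
\end{itemize}
In particular, let $0\le i\le\min\{k-2,N-1\}$. If at most $i+1$ branches and at most $i+1$ landing points are forbidden, then the move is a permitted dive with probability at least
\begin{equation}\label{e.alpha}
\alpha_i:=\Big(1-\frac2k\Big)\,\frac{k-2-i}{k+d}\;\frac{N-1-i}{N}\ \ge\ 1-\frac{d+4+i}{k}-\frac{i+1}{N}.
\end{equation}

Let $\Cut_i$ be the event that the following two things happen.
\begin{itemize}
\item[\bf (1)] The first $i+1$ moves are dives, into branches $u_1,\dots,u_{i+1}$, landing at $x_1,\dots,x_{i+1}$. The last of them is deep, and $u_{i+1}\notin\{u_1,\dots,u_i\}$ and $x_{i+1}\notin\{x_0,\dots,x_i\}$.
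\item[\bf (2)] All later moves before the exit are dives that avoid the branches $u_1,\dots,u_{i+1}$ and the landing points $x_0,\dots,x_i$.
\end{itemize}
On this event, the $n$-excursion of the $(i+1)$st dive, the part of the walk before it, and the part after it are pairwise disjoint. By \eqref{e.concat}, the whole $(n+1)$-excursion is deep.

To bound the probability of (1), first choose $x_i=x$ and $x_{i+1}=y\ne x$, and one of the $k-1$ branches as $u_{i+1}$. This leaves $(k-2)^i$ choices for $u_1,\dots,u_i$ and $(N-1)^i$ choices for $x_0,\dots,x_{i-1}$. Since $R_n(x,x)=0$, the probability of (1) is at least
\begin{equation}\label{e.count}
\sum_{x\ne y}(k-1)(k-2)^i(N-1)^i\cdot\frac1N\left(\frac{1-2/k}{(k+d)N}\right)^{i}\frac{R_n(x,y)}{k+d}
=\frac{k-1}{k+d}\,\alpha_0^i\,q_n.
\end{equation}
Given any outcome of the first $i+1$ moves that satisfies (1), summing over the number of later dives shows that (2) has probability at least $\sum_{j\ge0}\alpha_i^j/(k+d)$. Therefore,
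\begin{equation}\label{e.cut}
\P(\Cut_i)\ge\frac{k-1}{(k+d)^2}\,\frac{\alpha_0^i}{1-\alpha_i}\,q_n.
\end{equation}
On the other hand, whatever the past, a move from $(o,x)$ is a deep dive with probability at most $\sum_yR_n(x,y)\le Nq_n$. Hence
\begin{equation}\label{e.pair}
\P(\Cut_i\cap\Cut_j)\le (Nq_n)^2\qquad\text{for }i\ne j.
\end{equation}

Only now do we use that $N\ge k\ge100D^2$. By \eqref{e.alpha}, we have $1-\alpha_i\le(D+2i)/k$. So, for $0\le i<10D$, the bound \eqref{e.cut} gives
\[
\P(\Cut_i)\ge\frac{k(k-1)}{(k+d)^2}\,\frac{(1-D/k)^i}{D+2i}\,q_n
\ge\frac{(1-D/k)^{i+2}}{D+2i}\,q_n\ge\frac45\,\frac{q_n}{D+2i}.
\]
Since $\sum_{i<10D}1/(D+2i)\ge\frac12\log21>\frac32$, inclusion-exclusion and \eqref{e.pair} yield
\begin{equation}\label{e.rec}
q_{n+1}\ge\sum_{i<10D}\P(\Cut_i)-\sum_{i<j<10D}\P(\Cut_i\cap\Cut_j)\ge\frac65\,q_n-(10DN)^2q_n^2.
\end{equation}
If $q_n$ tended to $0$, then \eqref{e.rec} would give $q_{n+1}\ge q_n>0$ for all large $n$, a contradiction.
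\end{proof}

\section{More, more, more}\label{s.more}

We need two classical facts. First, in a finite connected graph, the $\UST$ path from one vertex to another has the law of the loop-erasure of simple random walk started at the first and stopped at the second \cite{Pem,Wilson}. Second, the $\FUSF$ is invariant under automorphisms and has a trivial tail \cite[Theorem 8.3]{BLPS}; consequently, on $\T^k\times H$, every automorphism-invariant event has probability $0$ or $1$ \cite[Section 10.4]{LP}.

Theorem~\ref{t.main} follows from Proposition~\ref{p.deep} and the next statement. Using side branches along a path to produce many trees is an idea from the end of \cite[Section 3]{PT}.

\begin{proposition}[From excursions to trees]\label{p.more}
Let $k\ge3$. If $\limsup_n q_n>0$, then the $\FUSF$ of $\T^k\times H$ has infinitely many components almost surely.
\end{proposition}

\begin{proof}
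Since $H$ is finite, there are $x\in H$ and $\epsilon>0$ such that, for infinitely many $n$, the $n$-excursion from $x$ is deep with probability at least $\epsilon$. We consider only these $n$.

Fix $m\ge1$ and a simple path $v_0,\dots,v_{2m}$ in $\T^k$, and let $\fa_j:=(v_{2j},x)$. Let $T_n$ be the subtree of vertices within distance $n+1$ of this path, and let $G_n:=T_n\times H$. These graphs exhaust $\T^k\times H$, and every $v_j$ has a copy of $A_n$ hanging from it in $T_n$.

Run simple random walk on $G_n$ from $\fa_0$ until it hits $\fa_m$. We ask that, for $j=0,\dots,m-1$ in turn, it does the following. From $\fa_j$, it makes a deep dive into a copy of $A_n$ hanging from $v_{2j}$, landing at some $y$, necessarily different from $x$. It then steps to $(v_{2j+1},y)$, follows a shortest path in that bag to $(v_{2j+1},x)$, and steps to $\fa_{j+1}$. All this has probability at least
\[
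\delta:=\big(\epsilon\,(k+d)^{-N-2}\big)^m,
\]
which does not depend on $n$. On this event, the $m$ excursions are in different branches, and every other vertex is visited at most once. By \eqref{e.concat}, the loop-erasure passes through $\fa_0,\dots,\fa_m$, and between any two of them it leaves $G_{n-1}$.

Hence, for $r<n$, with probability at least $\delta$, no two of the $\fa_j$ are connected by a path of $\UST(G_n)$ inside $G_r$. For fixed $r$, this event depends on finitely many edges, so the same bound holds for the $\FUSF$. The events decrease in $r$, so with probability at least $\delta$ the vertices $\fa_0,\dots,\fa_m$ lie in $m+1$ different trees of the $\FUSF$. Having more than $m$ components is an invariant event, so it has probability $1$. This holds for every $m$.
\end{proof}

\section{Three times a lady}\label{s.three}

When $N$ is much smaller than $k$, the excursion returns to its starting vertex many times, and the events $\Cut_i$ are too rare. But everything before the last return is erased anyway, so we may start counting from there.

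\begin{proof}[Proof of Theorem~\ref{t.three}]
By Theorem~\ref{t.main} and Proposition~\ref{p.more}, it is enough to prove that $\limsup_n q_n>0$ when $3\le N\le k$ and $k$ is large in terms of $d$. We keep the notation of Section~\ref{s.deep}, with $n$ so large that Lemma~\ref{l.mix} holds for both $n$ and $n+1$.

Let $g(x)$ be the expected number of visits to $(o,x)$ by an $(n+1)$-excursion from $x$. Summing over the time of the exit gives $Q_{n+1}(x,x)=g(x)/\deg(o,x)$, and hence
\[
\frac{k-2}{N}\le g(x)\le k+d.
\]
The {\it final part} of the excursion is the part starting at its last visit to $(o,x_0)$; it has the same loop-erasure as the whole excursion. Summing over the time of that visit, we get, for any set $\mathcal E$ of trajectories,
\begin{equation}\label{e.last}
\P(\text{the final part is in }\mathcal E\mid x_0)=g(x_0)\,\P\big(\mathcal E,\text{ no return to }(o,x_0)\bigm| x_0\big).
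\end{equation}

Let $\Cut'_i$ be the event that the final part satisfies $\Cut_i$. It implies that the excursion is deep. By \eqref{e.pair} and \eqref{e.last}, we have $\P(\Cut'_i\cap\Cut'_j)\le(k+d)(Nq_n)^2$ for $i\ne j$.

On $\Cut_i$, there is no return to $(o,x_0)$ as soon as $x_0\notin\{x_1,\dots,x_i\}$. With this extra condition, the count in \eqref{e.count} still has $(N-2)^i$ choices for $x_0,\dots,x_{i-1}$: if $i\ge1$, pick $x_0$ outside $\{x_i,x_{i+1}\}$, then the others outside $\{x_0,x_{i+1}\}$. Thus \eqref{e.cut} remains valid with the extra condition if we replace $\alpha_0^i$ by $\alpha_1^i$, and \eqref{e.last} gives
\[
\P(\Cut'_i)\ge c_i\,q_n,\qquad\text{where}\quad c_i:=\frac{(k-1)(k-2)}{(k+d)^2}\,\frac{\alpha_1^i}{N(1-\alpha_i)}.
\]
As in \eqref{e.rec}, we are done if some initial sum of the $c_i$ exceeds $1$.

If $100D^2\le N\le k$, then \eqref{e.alpha} gives $1-\alpha_i\le(D+2i)/N$. So, for $i<10D$,
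\[
c_i\ge\frac{\big(1-(D+2)/N\big)^{i+2}}{D+2i}\ge\frac45\,\frac1{D+2i},
\]
and these terms add up to more than $6/5$, as before.

This leaves the finitely many values $3\le N<100D^2$. For each of them, $\alpha_i\to1-(i+1)/N$ as $k\to\infty$, and therefore
\[
c_0+c_1\longrightarrow 1+\frac12\Big(1-\frac2N\Big)\ge\frac76.
\]
The numbers $c_i$ depend only on $k$, $d$ and $N$, so one threshold for $k$, depending only on $d$, works in all cases.
\end{proof}

\section{Don't stop 'til you get enough}\label{s.open}

For the triangle $C_3$ we have $d=2$ and $N=3$, and $k=150$ gives $c_0+c_1>1.03$. Hence $\disco(C_3)\le150$. The exact value, asked for in \cite[Problem 6.4]{PT}, remains unknown. A converse to Proposition~\ref{p.more} would turn this into a question about excursions only.

\begin{problem}
If $q_n\to0$, is the $\FUSF$ of $\T^k\times H$ connected?
\end{problem}

The threshold for $k$ in Theorem~\ref{t.main} has to grow with $d$. Indeed, \cite[Theorem 1.2]{PT} says that the $\FUSF$ of $\T^{2j}\times K_{j^9}$ is connected for large $j$. So the best threshold is at least of order $d^{1/9}$, and at most of order $d^2$.

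\begin{problem}
What is the true order of this threshold?
\end{problem}

\begin{thebibliography}{9}

\bibitem{ABIT}
M.~Alexy, M.~Borb\'enyi, A.~Imolay and \'A.~Tim\'ar.
Connectedness of the Free Uniform Spanning Forest as a function of edge weights.
{\it Electron. Commun. Probab.} {\bf 27} (2022). arXiv:2011.12904.

\bibitem{BLPS}
I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm.
Uniform spanning forests.
{\it Ann. Probab.} {\bf 29} (2001), 1--65.

\bibitem{BGV}
B.~Bursics, J.~Greb\'ik and Z.~Vidny\'anszky.
A counterexample to the subgraphings approximate the cost problem.
Preprint (2026), arXiv:2611.20262.

\bibitem{GS}
E.~Gwynne and J.~Sung.
Random walk reflected off of infinity, with applications to uniform spanning forests and supercritical Liouville quantum gravity.
Preprint (2025), arXiv:2506.18827.

\bibitem{LP}
R.~Lyons and Y.~Peres.
{\it Probability on Trees and Networks.}
Cambridge University Press, 2016.

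\bibitem{Pem}
R.~Pemantle.
Choosing a spanning tree for the integer lattice uniformly.
{\it Ann. Probab.} {\bf 19} (1991), 1559--1574.

\bibitem{PT}
G.~Pete and \'A.~Tim\'ar.
The Free Uniform Spanning Forest is disconnected in some virtually free groups, depending on the generator set.
{\it Ann. Probab.} {\bf 50} (2022), 2218--2243.
Numbering refers to the January 2021 version of arXiv:2006.06387.

\bibitem{Tang}
P.~Tang.
Weights of uniform spanning forests on nonunimodular transitive graphs.
{\it Electron. J. Probab.} {\bf 26} (2021), Paper No.~141.

\bibitem{Wilson}
D.~B.~Wilson.
Generating random spanning trees more quickly than the cover time.
{\it Proceedings of the 28th ACM Symposium on the Theory of Computing} (1996), 296--303.

\end{thebibliography}

\end{document}
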